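\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\title{Radion stabilization by $f(R)$ gravity and brane tensions alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which $f(R)$ theories stabilize a warped extra dimension when the two branes carry only tensions, of opposite sign. A linearly stable solution exists if and only if $f$ is convex and $Rf_R=f$ has two roots. There is then exactly one such solution for each value of the warp factor. The result includes the full back-reaction and uses no bulk matter, brane potentials or prescribed boundary values. We also prove two bounds on the radion mass, valid for every $f$. One shows that the radion never decouples from the visible brane. The other shows that a weak scale radion requires $f_R$ to vary across the bulk by a factor at least of the order of the warp factor. A quadratic Lagrangian with one large coefficient attains this bound up to a constant. It produces an arbitrarily large hierarchy while the radion mass and coupling stay at the weak scale.
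\end{abstract}

\section{Introduction}

The ratio of the Planck scale to the electroweak scale has no explanation within the standard model. Randall and Sundrum traced it to the redshift between two branes that bound a slice of anti-de Sitter space \cite{RS}. In Einstein gravity the distance between the branes is a flat direction, the radion. Goldberger and Wise lifted it with a bulk scalar and a potential for that scalar on each brane \cite{GW}. The back-reaction and spectrum of such models are well understood \cite{DFGK,CGK,LS,KMP}.

Chakraborty and SenGupta proposed that higher curvature terms could replace the extra field \cite{CS}. They inserted a bulk solution of $R+\alpha R^2-|\beta|R^4$ gravity into the action, extremized the leading terms with respect to the radius, and estimated a weak scale radion mass and coupling. Their radius depends on a free integration constant, and the junction conditions are not imposed. Related work prescribes the scalar degree of freedom on both branes, as stiff Goldberger--Wise potentials would \cite{Das}, reconstructs $f(R)$ for de Sitter branes \cite{BPS}, or expands to first order in the $R^2$ coupling and obtains a potential that again contains an integration constant \cite{EMS}. See also \cite{KMS} for the graviton spectrum in a higher curvature background.

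Closest to our setting is the earlier paper of Parry, Pichler and Deeg \cite{PPD}. They derived the junction conditions for a brane of pure tension and observed that the scalar potential must vanish on it. They constructed examples, cut off by a regulator brane, and discussed tachyons using \cite{LS}. They did not determine which $f$ admit two such branes, or what hierarchy and radion mass result.

We answer these questions here. Theorem~\ref{T1} is a necessary and sufficient condition for stabilization, together with a construction of all stable solutions. Theorem~\ref{T2} bounds the radion mass for arbitrary $f$. Theorem~\ref{T3} shows that a quadratic action already gives a weak scale radion at arbitrarily large hierarchy. The junction conditions and the perturbation theory of scalar--gravity systems are taken from the literature. To our knowledge the three theorems are new.

Section~\ref{S2} sets up the field equations and Section~\ref{S3} constructs the solutions. Section~\ref{S4} treats their stability in the Einstein frame, and Section~\ref{S5} the radion mass and coupling. The longer calculations are collected in the Appendix.

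\section{Background: Higher curvature gravity with two branes}\label{S2}

The spacetime is $\mathbb R^{1,3}\times S^1/Z_2$, with mostly plus signature. The bulk Lagrangian is $f(R)/2\kappa^2$, where $f$ includes the cosmological constant. We assume that $f$ is smooth on an open interval $I$, with
\begin{equation}\label{ass}
F\equiv f_R>0,\qquad f_{RR}\neq0 ,
\end{equation}
and we consider solutions whose curvature lies in $I$. The function $U=Rf_R-f$ can then be regarded as a function of $F$, with $dU/dF=R$. On the fundamental interval $0\le y\le L$ the action is
\begin{equation}\label{action}
\mathcal A=\frac1{\kappa^2}\left[\int d^5x\sqrt{-g}\,(FR-U)+2\oint d^4x\sqrt{-\gamma}\,FK\right]-\sum_{i=v,h}\lambda_i\int d^4x\sqrt{-\gamma_i}\,.
\end{equation}
The term containing the extrinsic curvature $K$ is the usual boundary term. The tensions are constants with the Randall--Sundrum signs, $\lambda_v<0<\lambda_h$.

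We place the visible brane at $y=0$ and the hidden brane at $y=L$, and write
\begin{equation}
ds^2=a(y)^2\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad h=\frac{a'}a,\qquad a(0)=1,\qquad a(L)=e^N .
\end{equation}
A prime denotes $d/dy$. Since $a(0)=1$, all masses are those measured on the visible brane.

After restoring a lapse $n$ in the $y$ direction, the square bracket in \eqref{action} reduces to
$\int d^4x\,dy\,a^4[(12Fh^2+8hF')/n-nU]$. The bulk variations give
\begin{align}
8h'+20h^2&=-R(F),\label{e1}\\
12Fh^2+8hF'+U&=0,\label{e2}\\
F''&=hF'-3h'F .\label{e3}
\end{align}
Varying $F$ and $a$ at the end points gives the known junction conditions \cite{PPD,DSS,Sen},
\begin{equation}\label{junc}
h(0)=h(L)=0,\qquad F'(0)=-\tfrac12\kappa^2\lambda_v\equiv\sigma,\qquad F'(L)=\tfrac12\kappa^2\lambda_h .
\end{equation}
Thus the tension produces a kink in the curvature, and none in the warp factor. By \eqref{e2}, each brane must sit at a root of
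\begin{equation}\label{roots}
Rf_R(R)=f(R).
\end{equation}
The bulk Lagrangian therefore fixes the curvature on the branes. This takes over the role of the Goldberger--Wise brane potentials.

\section{Stabilizing the radion with tensions alone}\label{S3}

Define $S=F'+3Fh$. Equations \eqref{e2} and \eqref{e3} become
\begin{equation}\label{Seq}
F'^2=S^2+\tfrac34FU,\qquad S'=4hF'.
\end{equation}
The combination $SF^{-4/3}$ is proportional to the superpotential of \cite{DFGK}.

Suppose that $f_{RR}>0$ and that \eqref{roots} has two roots in $I$. Since $dU/dR=Rf_{RR}$, there are no other roots, the two have opposite signs, and $U<0$ between them. Call them $R_v<0<R_h$, and let $F_v<F_h$ be the corresponding values of $F$. For $F_v\le F\le F_h$ consider the initial value problem
\begin{equation}\label{ode}
\frac{dS}{dF}=4h,\qquad h=\frac{S-v}{3F},\qquad v=\sqrt{S^2+\tfrac34FU},\qquad S(F_v)=\sigma>0 .
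\end{equation}
We call $\sigma$ \emph{admissible} if the solution reaches $F_h$ with $v>0$ throughout. In that case we define the geometry by $dy=dF/v$ and $a'=ha$, so that
\begin{equation}\label{NL}
L=\int_{F_v}^{F_h}\frac{dF}{v},\qquad N=\int_{F_v}^{F_h}\Big(\frac Sv-1\Big)\frac{dF}{3F},\qquad \lambda_h=\frac{2S(F_h)}{\kappa^2}.
\end{equation}

Equations \eqref{Seq}, and hence \eqref{e2} and \eqref{e3}, hold by construction. Differentiating \eqref{e2} and using \eqref{e3} gives $F'(8h'+20h^2+R)=0$, which is \eqref{e1}. At both ends $U=0$, so $v=S$ and $h=0$, which gives \eqref{junc}. We have therefore solved the full boundary value problem.

We call a solution \emph{stable} if its linear spectrum contains no ghost, no tachyon and no massless scalar.

\begin{theorem}\label{T1}
Assume \eqref{ass}.
\begin{enumerate}
\item[(a)] A stable solution with flat branes exists for some tensions $\lambda_v<0<\lambda_h$ if and only if $f_{RR}>0$ and \eqref{roots} has two roots in $I$.
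\item[(b)] In that case the stable solutions are exactly those given by \eqref{ode} and \eqref{NL} with admissible $\sigma$.
\item[(c)] The admissible values form a half line $\sigma>\sigma_c>0$. Along it $N$ decreases continuously and strictly from $+\infty$ to $0$, and $d\lambda_h/d\lambda_v=-e^{-4N}$.
\end{enumerate}
\end{theorem}

Part (c) is proved in Appendix~\ref{A1}, and parts (a) and (b) in the next section. No integration constant is left over. The visible tension may be chosen freely in a half line, and it determines both the brane separation and the warp factor. The hidden tension is then fixed by the vanishing of the four dimensional cosmological constant. This is the same single tuning as in Goldberger--Wise models.

For $f=R+\alpha R^2-2\kappa^2\Lambda$ we have $U=\alpha R^2+2\kappa^2\Lambda$ and $F_{h,v}=1\pm\sqrt{-8\alpha\kappa^2\Lambda}$. The criterion becomes
\begin{equation}\label{quadcrit}
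\alpha>0,\qquad 0<-8\alpha\kappa^2\Lambda<1 .
\end{equation}
The quartic term of \cite{CS} is therefore not needed, although it is allowed. If we add $-|\beta|R^4$ and work on the convex branch $R^2<\alpha/6|\beta|$, then $U=\alpha R^2-3|\beta|R^4+2\kappa^2\Lambda$. The conditions are then $0<-2\kappa^2\Lambda<\alpha^2/12|\beta|$ and $f_R(R_v)>0$.

\section{Stability in the Einstein frame: Scalar-tensor representation}\label{S4}

In terms of $\tilde g=F^{2/3}g$ and $\kappa\psi=(2/\sqrt3)\ln F$, the action \eqref{action} describes Einstein gravity with a canonical scalar $\psi$. The bulk potential is $UF^{-5/3}/2\kappa^2$ and the brane potentials are $V_i=\lambda_iF^{-4/3}$. The transformation is regular because $F>0$.

Let $b=aF^{1/3}$ and $dz=-dy/a$, and let a dot denote $d/dz$. A scalar mode of four dimensional mass $m$ can be written as
\begin{equation}
d\tilde s^2=b^2\big[(1+2\Psi)\eta_{\mu\nu}dx^\mu dx^\nu+(1-4\Psi)dz^2\big],\qquad \Psi=Q(x)\frac{\chi}{b^2},\qquad \Box Q=m^2Q ,
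\end{equation}
with the branes at fixed $z$. We use the following results of Lesgourgues and Sorbo (Eqs.~(8), (10), (16), (17) and (44) of \cite{LS}), rewritten in terms of $\chi$. The perturbations obey
\begin{equation}\label{pert}
\delta\psi=-\frac{3\dot\chi\,Q}{\kappa^2b^2\dot\psi},\qquad
-\frac{d}{dz}\Big(\frac{\dot\chi}{b\dot\psi^2}\Big)+\frac{2\kappa^2}{3b}\chi=\frac{m^2\chi}{b\dot\psi^2}.
\end{equation}
On each brane they satisfy
\begin{equation}\label{pertbc}
g_i\dot\chi+m^2\chi=0,\qquad g_i=\frac{\dot b}b-\frac{\ddot\psi}{\dot\psi}+\dot\psi\,\frac{d^2V_i/d\psi^2}{dV_i/d\psi}.
\end{equation}
If $\dot b<0$ everywhere, then modes with $m^2\le0$ are absent if and only if $\dot\psi$ has no zero, $g_i>0$ on the brane with larger $b$, and $g_i<0$ on the other brane.

\paragraph{Necessity.} Take any solution with $\lambda_v<0<\lambda_h$. By \eqref{junc}, $S>0$ at both ends, and by \eqref{Seq},
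\[
(SF^{-4/3})'=-\tfrac43F^{-7/3}F'^2\le0 .
\]
Hence $S>0$ everywhere. Since $b'/b=S/3F$, we have $\dot b<0$ and the criterion applies.

For $V_i\propto F^{-4/3}$, Eq.~\eqref{pertbc} gives $g_i=-\partial_z\ln F'$. On a brane, \eqref{e1} and \eqref{e3} give $F''=3FR/8$, so
\begin{equation}\label{gi}
g_i=\frac{aF''}{F'}=\frac{3aFR}{8F'} .
\end{equation}
Stability therefore requires $F'>0$ throughout and $R(0)<0<R(L)$. Both $F$ and $R$ are larger at $y=L$ than at $y=0$, so $f_{RR}>0$. The values $R(0)$ and $R(L)$ are two distinct roots of \eqref{roots}. Finally, \eqref{Seq} with $F'>0$ is the problem \eqref{ode} with an admissible $\sigma$.

\paragraph{Sufficiency.} Take an admissible $\sigma$. Using $\kappa^2\dot\psi^2=4a^2F'^2/3F^2$, Eqs.~\eqref{pert}--\eqref{gi} become
\begin{equation}\label{SL}
-(p\chi')'+q\chi=m^2w\chi,\qquad p\chi'\big|_{0}=-m^2\beta_v\chi(0),\qquad p\chi'\big|_{L}=m^2\beta_h\chi(L),
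\end{equation}
where
\begin{equation}\label{coef}
p=\frac{F^{5/3}}{a^2F'^2},\qquad q=\frac{8}{9a^2F^{1/3}},\qquad w=\frac{p}{a^2},\qquad \beta_i=\frac{8F^{2/3}}{3a^4F'|R|}\bigg|_{i}.
\end{equation}
All these quantities are finite and positive. Define
\begin{equation}
E[\chi]=\int_0^L(p\chi'^2+q\chi^2)\,dy,\qquad \|\chi\|^2=\int_0^Lw\chi^2dy+\beta_v\chi(0)^2+\beta_h\chi(L)^2 .
\end{equation}
Then \eqref{SL} is the eigenvalue problem of the positive form $E$ with respect to the norm $\|\cdot\|$. Its spectrum is discrete and strictly positive. The lightest mode is the radion, with
\begin{equation}\label{ray}
m_\phi^2=\min_\chi\frac{E[\chi]}{\|\chi\|^2}>0 .
\end{equation}
The kinetic coefficient of each mode is $27E[\chi]/2\kappa^2>0$ (Appendix~\ref{A2}), so there is no ghost.

Tensor modes obey $-(Fa^4\xi')'=m^2Fa^2\xi$ with $\xi'=0$ at both ends. They have $m^2\geq0$ and positive norm. There is one massless graviton, for which
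\begin{equation}\label{MPl}
M_{\rm Pl}^2=\frac2{\kappa^2}\int_0^LFa^2\,dy .
\end{equation}
As in any such scalar--gravity system on the orbifold, the vector perturbations are absorbed by the massive gravitons. Together with part (c), which guarantees that admissible $\sigma$ exist, this proves parts (a) and (b) of Theorem~\ref{T1}.

\section{Applications to the stabilized radion}\label{S5}

\subsection{Mass and coupling for arbitrary $f(R)$}

Visible matter couples to the induced metric of $g$. The canonically normalized radion therefore has the interaction $\phi\,T^\mu{}_\mu/\Lambda_\phi$. If $\chi$ is its wave function, Appendix~\ref{A2} gives
\begin{equation}\label{Lam}
\Lambda_\phi^2=\frac{27F_v^{4/3}}{2\kappa^2}\,\frac{E[\chi]}{\chi(0)^2}\left(1-\frac{2m_\phi^2}{|R_v|}\right)^{-2}.
\end{equation}
The last factor arises because the curvature on the brane fluctuates together with the radion.

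\begin{theorem}\label{T2}
Every stable solution satisfies
\begin{equation}\label{bounds}
m_\phi^2<\frac{|R_v|}2\qquad\text{and}\qquad m_\phi^2<\frac{|R_v|}{4}\,\frac{F_h/F_v-1}{e^N-1}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{A3}. Upper bounds on the radion mass were recently obtained in \cite{DMQS}. Those compare the radion with the first massive graviton, for particular superpotentials and stiff brane potentials. The bounds \eqref{bounds} hold for every $f$ and involve only the warp factor and the roots of \eqref{roots}.

We have $\chi(0)\ne0$, since otherwise \eqref{SL} would force $\chi\equiv0$. The first bound then shows that $\Lambda_\phi$ is finite, so the radion always couples to visible matter.

The second bound limits what can be achieved with couplings of order one. For $|R_v|^{1/2}=10$~TeV and the usual value $N=12\pi$, it gives
\[
m_\phi<33~{\rm keV}\times(F_h/F_v-1)^{1/2}.
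\]
With branes of pure tension, a large warp factor and a weak scale radion can coexist only if $F_h/F_v\gtrsim e^N$.

\subsection{A weak scale radion from quadratic gravity}

The quadratic theory can meet this requirement. After a rescaling of $\kappa$ that sets $F_v=1$, every theory obeying \eqref{quadcrit} takes the following form, with a redefined $\alpha>0$:
\begin{equation}\label{model}
f(R)=R+\alpha\,(R+20k^2)^2,\qquad R_h=-R_v=20k^2,\qquad F_h=1+80\alpha k^2 .
\end{equation}
We write $X\asymp Y$ if $X/Y$ lies between two positive constants that depend only on $\sigma/k$, and in particular not on $\alpha$.

\begin{theorem}\label{T3}
Fix any $\lambda_v\le-27k/\kappa^2$. The theory \eqref{model} has a stable solution with this visible tension for every $\alpha>0$. For all sufficiently large $\alpha$,
\begin{equation}\label{weak}
\frac{k^2}{6}<m_\phi^2<10k^2,\qquad \Lambda_\phi^2\asymp\frac1{\kappa^2k},\qquad e^N\asymp\alpha k^2,\qquad M_{\rm Pl}^2\asymp\frac{(\alpha k^2)^3}{\kappa^2k}.
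\end{equation}
Moreover $\Lambda_\phi^2\ge27/(4\kappa^4|\lambda_v|)$, and the first massive graviton has mass $\asymp k$.
\end{theorem}

The proof is in Appendix~\ref{A4}. Choose $k$ and $\kappa^{-2/3}$, as measured on the visible brane, in the TeV range. The radion mass then lies between $0.4k$ and $3.2k$, and its coupling remains of inverse TeV strength as $\alpha$ grows. Meanwhile $M_{\rm Pl}$ depends continuously on $\alpha$ and grows without bound. The visible tension need not be close to any special value, and $|R|\le20k^2$ throughout the bulk. Since $F_h/F_v\asymp e^N$, this family attains the second bound in \eqref{bounds} up to a factor independent of $N$.

The hierarchy is $M_{\rm Pl}/\Lambda_\phi\asymp(\alpha k^2)^{3/2}$. One power of $\alpha k^2$ comes from the redshift. The remaining half power comes from the growth of $F$ across the bulk, an effect familiar from linear dilaton models \cite{LD}. A ratio of $10^{15}$ corresponds to $\alpha k^2\sim10^{10}$, up to the constants in \eqref{weak}.

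\section{Discussion}

The idea of \cite{CS}, that curvature corrections can hold the branes in place, can be realized exactly. Two roots of $Rf_R=f$ fix the curvature on the branes, the visible tension fixes the distance between them, and convexity of $f$ makes the configuration stable. These conditions on $f$ are also necessary, and an $R^2$ term with a negative cosmological constant is enough to satisfy them.

A weak scale radion has a definite cost. Theorem~\ref{T2} shows that it requires $F_h/F_v$ to be at least of the order of the warp factor, and Theorem~\ref{T3} shows that this suffices. In \eqref{model} the large number is the single coefficient $\alpha k^2$. In the parametrization \eqref{quadcrit} it means that $-8\alpha\kappa^2\Lambda$ is close to one. We take this number as an input, and we have not studied its radiative stability.

Our results are classical and concern linear perturbations about flat branes with tensions of opposite sign. Curvature terms localized on the branes would change \eqref{junc} and could evade Theorem~\ref{T2}. Such terms, and the cosmological evolution towards these vacua, remain to be studied.

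\appendix
\section{Appendix: Proofs and calculations}

\subsection{The family of solutions}\label{A1}

Since $U\le0$ on $[F_v,F_h]$, Eq.~\eqref{ode} gives $0\le h\le S/3F$. Hence
\begin{equation}\label{Sbd}
\sigma\le S\le\sigma(F/F_v)^{4/3},
\end{equation}
and a solution can fail to reach $F_h$ only if $v\to0$. By the lower bound, every $\sigma$ with $\sigma^2>\max(-3FU/4)$ is admissible. By the upper bound, sufficiently small $\sigma$ are not.

The admissible set is open, by continuous dependence on initial data. Distinct solutions do not cross, so any number larger than an admissible one is admissible. The set is therefore $(\sigma_c,\infty)$ with $\sigma_c>0$.

At fixed $F$ we have $\partial h/\partial S=-h/v$, so
\begin{equation}\label{dS}
\frac{\partial S}{\partial\sigma}=\exp\Big(-4\int_{F_v}^F\frac hv\,dF\Big)=a^{-4}.
\end{equation}
At $F=F_h$ this gives $d\lambda_h/d\lambda_v=-e^{-4N}$. For $F_v<F<F_h$ the ratio $S/v=(1+3FU/4S^2)^{-1/2}$ is strictly decreasing in $S$. By \eqref{NL}, $N$ is continuous and strictly decreasing in $\sigma$, and tends to zero as $\sigma\to\infty$.

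Now let $\sigma\downarrow\sigma_c$. By \eqref{dS}, $S$ converges uniformly to a function $S_c\geq\sigma_c$. This function solves the integrated form of \eqref{ode} and is therefore $C^1$. The corresponding $v_c$ must vanish at some $F_*$, since $\sigma_c$ is not admissible. The point $F_*$ is interior, because $v_c=S_c$ at the ends.

Differentiating $v^2=S^2+3FU/4$ and using $12Fh^2+8hv+U=0$ gives
\begin{equation}\label{v2}
\frac{d(v^2)}{dF}=-8hv+\frac{3FR-5U}{4}.
\end{equation}
The $C^1$ function $v_c^2$ has a minimum at $F_*$, so the smooth function $3FR-5U$ vanishes there. As $hv\ge0$, it follows that $d(v_c^2)/dF\le C(F-F_*)$ for $F>F_*$. Thus $v_c\le C'(F-F_*)$, and $\int dF/v_c$ diverges. Monotone convergence in \eqref{NL} gives $N\to\infty$. This proves Theorem~\ref{T1}(c).

\subsection{Normalization and coupling}\label{A2}

The terms of the quadratic action that contain four dimensional derivatives are (cf.~\cite{CGK,KMP})
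\[
-\tfrac12b^3\big[6\kappa^{-2}(\partial_\mu\Psi)^2+(\partial_\mu\delta\psi)^2\big].
\]
Inserting \eqref{pert} and integrating over both halves of the orbifold gives $-\tfrac12Z(\partial_\mu Q)^2$, with
\begin{equation}
Z=2\int|dz|\Big(\frac{6\chi^2}{\kappa^2b}+\frac{9\dot\chi^2}{\kappa^4b\dot\psi^2}\Big)=\frac{27}{2\kappa^2}E[\chi].
\end{equation}

The metric seen by matter is $F^{-2/3}\tilde g$. Its relative perturbation along the brane is $2\Psi_J$, where $\Psi_J=\Psi-\delta F/3F$. By \eqref{pert}, $\delta F/F=-9QF\chi'/(4b^2F')$. The boundary condition gives $\chi'=8m^2F'\chi/(3FR)$ at $y=0$. Hence
\begin{equation}
\Psi_J\big|_{y=0}=\frac{Q\,\chi(0)}{F_v^{2/3}}\Big(1-\frac{2m^2}{|R_v|}\Big).
\end{equation}
The interaction is $\Psi_JT^\mu{}_\mu$ and $\phi=\sqrt Z\,Q$, which proves \eqref{Lam}. As a check on the normalization, setting $F=1$, $a=e^{ky}$, $\chi=1$, $m=0$ and $L\to\infty$ in \eqref{Lam} gives the standard value $\Lambda_\phi^2=6/\kappa^2k$.

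\subsection{Bounds on the radion mass}\label{A3}

On a stable solution $R$ is strictly increasing, and $h>0$ in the interior. Equation \eqref{e1} implies
\[
(a^5h')'=-\tfrac18a^5R'<0,\qquad (a^5h^2)'=-\tfrac1{20}R\,(a^5)' .
\]
The first relation shows that
\begin{equation}\label{hp}
a^5h'\le|R_v|/8 ,
\end{equation}
and that $h'$ changes sign exactly once, from positive to negative, at a point $y_c$. The second gives
\begin{equation}\label{avg}
\frac{h^2}{1-a^{-5}}=\frac1{a^5-1}\int_1^{a^5}\Big(-\frac R{20}\Big)\,d(a^5).
\end{equation}
The right hand side is the running average of a decreasing function, so it decreases with $a$.

\paragraph{First bound.} Take the trial function $\chi_*=F^{-4/3}$, for which $p\chi_*'=-4/(3F^{2/3}a^2F')$. By \eqref{e3} and \eqref{hp},
\[
-(p\chi_*')'+q\chi_*=4a^2\Big(h'-\frac{hF'}F\Big)w\chi_*\le\frac{|R_v|}{2a^3}\,w\chi_* .
\]
Multiply by $\chi_*$ and integrate by parts. The boundary terms in $E[\chi_*]$ are
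\[
-p\chi_*\chi_*'\big|_0=\tfrac12|R_v|\beta_v\chi_*(0)^2,\qquad p\chi_*\chi_*'\big|_L<0 .
\]
Therefore \eqref{ray} gives
\begin{equation}\label{gap}
m_\phi^2\le\frac{|R_v|}2\left[1-\frac1{\|\chi_*\|^2}\int_0^L(1-a^{-3})\,w\chi_*^2\,dy\right]<\frac{|R_v|}2 .
\end{equation}

\paragraph{Second bound.} Take $\chi=1$ and set $u=F'/a$. By \eqref{e3}, $u'=-3h'F/a$, so $u$ has its minimum $u_c$ at $y_c$. On $[0,y_c]$, Eq.~\eqref{hp} gives $-u'\le3|R_v|F/(8a^6)$. Hence
\[
w=\frac{F^{5/3}}{a^6u^2}\ge\frac{8F_v^{2/3}}{3|R_v|}\Big(\frac1u\Big)' \qquad\text{on }[0,y_c].
\]
Since $\beta_v=8F_v^{2/3}/(3|R_v|u(0))$, integration gives
\[
\|1\|^2\ge\beta_v+\int_0^{y_c}w\,dy\ge\frac{8F_v^{2/3}}{3|R_v|u_c}.
\]
We also have $E[1]\le\frac89F_v^{-1/3}\int a^{-2}dy$ and $F_h-F_v=\int ua\,dy\ge u_c\int a\,dy$. Combining the three inequalities,
\begin{equation}\label{mid}
m_\phi^2\le\frac{|R_v|}3\Big(\frac{F_h}{F_v}-1\Big)\frac{\int_0^La^{-2}dy}{\int_0^La\,dy}.
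\end{equation}

By \eqref{avg}, $a\,dy=da/h=G(a)\,d\mu$, where $G$ is increasing and $d\mu=(1-a^{-5})^{-1/2}da$ on $[1,e^N]$. As $a^{-3}$ is decreasing, Chebyshev's integral inequality gives
\[
\frac{\int a^{-2}dy}{\int a\,dy}=\frac{\int a^{-3}G\,d\mu}{\int G\,d\mu}\le\frac{\int a^{-3}d\mu}{\int d\mu}
<\frac1{e^N-1}\int_1^\infty\frac{a^{-3}\,da}{\sqrt{1-a^{-5}}}=\frac{B(\frac25,\frac12)}{5(e^N-1)} .
\]
The beta function is $B(\frac25,\frac12)\simeq3.68<15/4$. Substitution in \eqref{mid} completes the proof of Theorem~\ref{T2}.

\subsection{The quadratic theory}\label{A4}

Set $k=1$, so that the hypothesis reads $\sigma\ge27/2$. With $x=(F-1)/(F_h-1)\in[0,1]$ we have
\[
R=-20(1-2x),\qquad U=-20(F-1)(1-x).
\]
Below, $C$ denotes positive constants that depend only on $\sigma$.

\paragraph{Existence.} As long as the solution of \eqref{ode} exists, \eqref{avg} and $R\geq-20$ give $0\le h\le1$. Equation \eqref{v2} reads
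\[
F''+4hF'=5F+\tfrac52xF-\tfrac{25}2(1-x).
\]
Hence $Y=F-\frac52$ satisfies $Y''+4Y'-5Y\ge0$. It follows that $e^{-y}(Y'+5Y)$ and $e^{5y}(Y'-Y)$ are nondecreasing. Their initial values are $\sigma-\frac{15}2\ge6$ and $\sigma+\frac32\ge15$. Therefore
\begin{equation}\label{low}
F'\ge e^y+\tfrac{25}2e^{-5y}>\tfrac73,\qquad F'>F-\tfrac52 .
\end{equation}
Thus $v=F'$ stays away from zero, and $\sigma$ is admissible for every $\alpha>0$. Combining \eqref{low} with $h\le1$ and $F'\le S\le\sigma+4(F-1)$, we find
\begin{equation}\label{comp}
a\le e^y\le F,\qquad \tfrac{14}{29}F\le F'\le\sigma F .
\end{equation}

\paragraph{Warp factor and Planck mass.} The same bound on $S$ gives $16F(F-1)/S^2\ge1-\sigma/2F$. Hence
\[
\frac{v^2}{S^2}=1-\frac{15F(F-1)(1-x)}{S^2}\le\frac{1+15t}{16},\qquad t=x+\frac{\sigma}{2F}.
\]
The function $D(t)=1-(1+15t)^{-1/2}$ is increasing and concave with $D(0)=0$, and so is subadditive. Using $x\le F/F_h$,
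\[
\frac{d\ln a}{d\ln F}=\frac13\Big(\frac Sv-1\Big)\ge1-\frac43D\Big(\frac F{F_h}\Big)-\frac43D\Big(\frac\sigma{2F}\Big).
\]
Since $\int_0^TD(t)\,dt/t=2\ln[(1+\sqrt{1+15T})/2]$, integration yields
\begin{equation}\label{C0}
F\le C_0\,a,\qquad C_0=\Big[\tfrac54\big(1+\sqrt{1+15\sigma/2}\,\big)\Big]^{8/3}.
\end{equation}
Together with \eqref{comp}, this shows that $a\asymp F\asymp F'\asymp e^y$ on the whole interval. In particular $e^N\asymp e^L\asymp F_h$, and \eqref{MPl} gives $\kappa^2M_{\rm Pl}^2\asymp F_h^3$ for large $\alpha$.

\paragraph{Radion mass.} Put $\tau=\ln F$. By \eqref{comp},
\[
E[\chi]=\int\frac{F^{2/3}}{a^2F'}\big(\chi_\tau^2+\tfrac89\chi^2\big)d\tau\ge\frac1\sigma\int e^{-7\tau/3}\big(\chi_\tau^2+\tfrac89\chi^2\big)d\tau .
\]
The inequality $2|\chi\chi_\tau|\le\chi^2/3+3\chi_\tau^2$ shows that the total variation of $e^{-7\tau/3}\chi^2$ is at most $3\sigma E$. Its minimum is at most $9\sigma E/(8\ln F_h)$. For $\ln F_h\ge9/8$ we therefore have
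\begin{equation}\label{pt}
\chi^2\le4\sigma F^{7/3}E[\chi].
\end{equation}

Now $w/q=9F^2/(8a^2F'^2)<5$, $\beta_v=2/(15\sigma)$ and $\beta_h\asymp F_h^{-13/3}$. Hence
\[
\|\chi\|^2\le\big(5+\tfrac8{15}+CF_h^{-2}\big)E[\chi]<6E[\chi]
\]
for large $\alpha$, which proves $m_\phi^2>1/6$. The upper bound $m_\phi^2<10$ is \eqref{gap}.

\paragraph{Radion coupling.} Equations \eqref{Lam} and \eqref{pt} give $\Lambda_\phi^2\ge27/(8\kappa^2\sigma)$, which is the stated lower bound. For the upper bound we must keep both $10-m_\phi^2$ and $\chi(0)$ away from zero.

In \eqref{gap} we have $w\chi_*^2\asymp e^{-7y}$ and $\|\chi_*\|^2\le C$. Moreover $a\ge2$ for $y\ge\ln2C_0$, and $L\to\infty$ as $\alpha\to\infty$. Thus $10-m_\phi^2\ge1/C$ for large $\alpha$.

Next normalize the radion wave function by $\|\chi\|=1$, so that $E[\chi]<10$. By \eqref{pt} and $w\asymp e^{-13y/3}$, the region $y>y_1$ and the hidden brane together contribute at most $Ce^{-2y_1}$ to $\|\chi\|^2$. Fix $y_1$, independently of $\alpha$, so that this is below $1/2$, and take $\alpha$ large enough that $L>y_1$.

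On $[0,y_1]$, Eq.~\eqref{SL} is a linear system for $(\chi,p\chi')$ whose coefficients are bounded uniformly in $\alpha$. Its initial value is $\chi(0)\,(1,-m_\phi^2\beta_v)$. Gronwall's inequality gives $|\chi|\le C|\chi(0)|$ on this interval, and hence $1/2\le C\chi(0)^2$. Equation \eqref{Lam} now yields $\kappa^2\Lambda_\phi^2\le C$.

\paragraph{Massive gravitons.} For a massive tensor mode, $\Pi=Fa^4\xi'$ vanishes at both ends and obeys $-(\Pi'/Fa^2)'=m^2\Pi/Fa^4$. The Rayleigh quotient of this problem is
\[
\frac{\int\Pi'^2/(Fa^2)\,dy}{\int\Pi^2/(Fa^4)\,dy}\asymp\frac{\int e^{-3y}\Pi'^2dy}{\int e^{-5y}\Pi^2dy}.
\]
The substitution $\Pi=e^{3y/2}\zeta$ shows that $\int e^{-3y}\Pi'^2dy\ge\frac94\int e^{-3y}\Pi^2dy$, which bounds the quotient from below. A fixed trial function supported in $[0,1]$ bounds its minimum from above. This completes the proof of Theorem~\ref{T3}.

\end{document}
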